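\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{prob}[theorem]{Problem}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\N{\mathbb{N}}

\begin{document}

\title{Austin's pair of product measures, reduced modulo 25}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $\mu_t$ be the law on $\{0,1\}^{\N}$ of independent tosses of a
coin that shows $1$ with probability $t$. Answering a question of
Mauldin, Austin found $r$ and $s$ such that $\mu_r$ and $\mu_s$ are
continuous images of one another but are not homeomorphic. We give a
short proof of his theorem, for the same $r$ and $s$. The measures of
clopen sets can be reduced modulo $25$, and a homeomorphism would
produce a single number that reduces both to $10$ and to one of $0$
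and $20$.
\end{abstract}

\section{Introduction}

Let $\Omega=\{0,1\}^{\N}$, where $\N=\{1,2,\ldots\}$, carry the
product topology. For $t\in[0,1]$ let $\mu_t$ be the product measure
under which each coordinate equals $1$ with probability $t$. We call
$\mu_s$ a \textbf{continuous image} of $\mu_r$ if
$\mu_s=\mu_r\circ h^{-1}$ for some continuous $h:\Omega\to\Omega$, and
we call the two measures \textbf{homeomorphic} if $h$ can be taken to
be a homeomorphism.

The first relation has an algebraic description \cite{Mauld}. It holds
exactly when $s$ is \textbf{binomially reducible} to $r$, meaning that
\[
s=\sum_{j=0}^n a_jr^j(1-r)^{n-j}
\]
for some $n$ and some integers $0\le a_j\le\binom nj$. Two numbers
reducible to each other are \textbf{binomially equivalent}.

The study of homeomorphic measures goes back to Oxtoby and Ulam
\cite{OxUl}, who treated cubes. On $\Omega$, Navarro-Berm\'udez
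\cite{Nav} found that a rational or transcendental $r$ admits only the
obvious homeomorphic partners $\mu_r$ and $\mu_{1-r}$. Huang \cite{Hu}
constructed non-obvious binomially equivalent pairs, and
Navarro-Berm\'udez and Oxtoby \cite{NavOx} gave a homeomorphism for
one of them. Many more homeomorphic pairs come from the work of
Dougherty, Mauldin and Yingst \cite{DMY}. Mauldin's Problem 1065 in
\cite{Mauld} amounts to the following.

\begin{prob}\label{prob}
If $\mu_r$ and $\mu_s$ are continuous images of one another, must they
be homeomorphic?
\end{prob}

Austin \cite{Aus} showed that they need not be, and this note gives a
simpler proof of his theorem (Theorem \ref{thm:main} below). His
argument develops a calculus of partition polynomials, including their
composition and a domination order. It uses this to describe the
relative measures of clopen sets, and then extracts a monic equation
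for $(1-r)/r$. We replace all of these steps by one congruence,
Lemma \ref{lem:atom}, applied to a clopen set and to its image. The
only outside results needed are Eisenstein's criterion and Gauss's
lemma.

Several ingredients are Austin's: the example, the irreducibility of
its cubic, and the idea of following the sequences with a single $1$
under a homeomorphism. The underlying arithmetic obstruction is also
his, as we explain at the end of Section 3. Divisibility had been used
by Dougherty and Mauldin \cite{DM} to distinguish $\mu_{1/2}$ from a
measure not of the form $\mu_t$. After Austin's work, Yingst
\cite{Yin} characterized all homeomorphic pairs $\mu_r,\mu_s$. We do
not use that characterization, and have not been able to consult its
proof. In view of it, we claim no novelty for the general necessary
condition in Proposition \ref{prop:general}; our contribution is the
short argument.

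We now fix notation. For a word $w\in\{0,1\}^n$, the \textbf{cylinder}
$\langle w\rangle$ is the set of sequences beginning with $w$. If $w$
contains $a$ ones, then
\[
\mu_t(\langle w\rangle)=t^a(1-t)^{n-a}.
\]
By compactness, a clopen set is a disjoint union of cylinders of
length $n$ for every sufficiently large $n$. Its $\mu_t$-measure
therefore lies in the subring $\Z[t]$ of $\mathbb{R}$ generated by
$t$. We put $A_i=\{x\in\Omega: x_i=1\}$, and write $e_i$ for the
sequence whose only $1$ is in position $i$.

\section{The idea behind the proof}

Imagine computing measures in a ring where $t^2=0$. A cylinder with
two or more ones then has measure $0$, and a cylinder with exactly one
has measure $t$. So, away from the zero sequence, $\mu_t$ turns into a
sum of atoms of mass $t$ at the points $e_1,e_2,\ldots$. A
homeomorphism should preserve the masses of these atoms, whereas the
relation $s=2r(1-r)$ in Austin's example becomes $s=2r$. The next
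lemma is the precise statement that we need.

\begin{lem}\label{lem:atom}
Let $t\in[0,1]$ and let $C$ be a clopen subset of $A_i$. Then, modulo
$t^2\Z[t]$,
\[
\mu_t(C)\equiv
\begin{cases}
t&\text{if } e_i\in C,\\
0&\text{if } e_i\notin C.
\end{cases}
\]
\end{lem}

\begin{proof}
Split $C$ into cylinders $\langle w\rangle$ of a common length
$n\ge i$. Each $w$ has a $1$ in position $i$. If it has another $1$,
then $\mu_t(\langle w\rangle)\equiv0$. Otherwise $w$ is the initial
segment of $e_i$. This word occurs exactly when $e_i\in C$, and it
contributes $t(1-t)^{n-1}\equiv t$.
\end{proof}

\section{Verification of the counterexample}

Austin's numbers are $r,s\in(0,1)$ satisfying
\begin{equation}\label{eq:rs}
s=2r(1-r),\qquad r=3s(1-s)^2+3s^2(1-s)=3s(1-s).
\end{equation}
Substituting the first equation into the second and cancelling $r$
shows that the second may be replaced by $f(r)=0$, where
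\[
f(X)=12X^3-24X^2+18X-5.
\]
Since $f(0)<0<f(1)$, such numbers exist.

The equations \eqref{eq:rs} exhibit $r$ and $s$ as binomially
equivalent, and the corresponding continuous maps are explicit. To
send $\mu_r$ to $\mu_s$, cut a sequence into consecutive blocks of
length two, and record $1$ for each non-constant block and $0$ for
each constant one. To send $\mu_s$ to $\mu_r$, do the same with blocks
of length three.

\begin{lem}\label{lem:hom}
There is a ring homomorphism $\varphi:\Z[r]\to\Z/25\Z$ with
$\varphi(r)=10$ and $\varphi(s)=20$.
\end{lem}

\begin{proof}
The reversed polynomial $-5X^3+18X^2-24X+12$ satisfies Eisenstein's
criterion at $3$, so $f$ is irreducible over $\Q$. Its coefficients
have no common factor, so by Gauss's lemma $\Z[r]\cong\Z[X]/(f)$. As
$f(10)=9775\equiv0\pmod{25}$, we may send $r$ to $10$. Then $s$ goes
to $2\cdot10\cdot(-9)\equiv20\pmod{25}$.
\end{proof}

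\begin{theorem}[Austin]\label{thm:main}
For $r,s\in(0,1)$ satisfying \eqref{eq:rs}, the measures $\mu_r$ and
$\mu_s$ are not homeomorphic. In particular, Problem \ref{prob} has a
negative answer.
\end{theorem}

\begin{proof}
Suppose that a homeomorphism $h$ sends $\mu_r$ to $\mu_s$. The points
$h(e_1)$ and $h(e_2)$ cannot both be the zero sequence, so
$h(e_i)\in A_k$ for some $i$ and $k$. Put
\[
C=A_i\cap h^{-1}(A_k).
\]
Then $C$ is a clopen subset of $A_i$ containing $e_i$, and $h(C)$ is a
clopen subset of $A_k$. Since $\Z[s]\subseteq\Z[r]$ and
$\varphi(r^2)=\varphi(s^2)=0$, Lemma \ref{lem:atom} gives
\[
\varphi\bigl(\mu_r(C)\bigr)=\varphi(r)=10,\qquad
\varphi\bigl(\mu_s(h(C))\bigr)\in\{0,\varphi(s)\}=\{0,20\}.
\]
This is impossible, because $\mu_r(C)=\mu_s(h(C))$.
\end{proof}

Austin remarks that his proof applies whenever $s=2r(1-r)$ and $1/r$
is not an algebraic integer, and he obtains further counterexamples in
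this way. The argument above covers these as well.

\begin{prop}\label{prop:general}
Let $r,s\in(0,1)$ be any numbers for which $\mu_r$ and $\mu_s$ are
homeomorphic. Then $r-s$ belongs to the ideal $(r^2,s^2)$ of
$\Z[r,s]$. If moreover $s=2r(1-r)$, then $1/r$ is an algebraic
integer.
\end{prop}

\begin{proof}
Let $\varphi$ now be the quotient map onto $\Z[r,s]/(r^2,s^2)$. The
set $C$ from the previous proof shows that
$\varphi(r)\in\{0,\varphi(s)\}$. By symmetry
$\varphi(s)\in\{0,\varphi(r)\}$, and hence $\varphi(r)=\varphi(s)$.

If $s=2r(1-r)$, then the ideal is $r^2\Z[r]$, and it contains
$(s-r)+2r^2=r$. Thus $1=rP(r)$ for some $P\in\Z[X]$. Dividing by
$r^{1+\deg P}$ gives a monic integer equation for $1/r$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Aus} T.~D. Austin, A pair of non-homeomorphic product
measures on the Cantor set, \emph{Math. Proc. Cambridge Philos. Soc.}
142 (2007), 103--110; arXiv:math/0608553.

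\bibitem{DM} R. Dougherty and R.~D. Mauldin, On homeomorphic product
measures on the Cantor set, arXiv:math/0411301.

\bibitem{DMY} R. Dougherty, R.~D. Mauldin and A. Yingst, On
homeomorphic Bernoulli measures on the Cantor space, \emph{Trans.
Amer. Math. Soc.} 359 (2007), 6155--6166.

\bibitem{Hu} K.~J. Huang, Algebraic numbers and topologically
equivalent measures in the Cantor set, \emph{Proc. Amer. Math. Soc.}
96 (1986), 560--562.

\bibitem{Mauld} R.~D. Mauldin, Problems in topology arising from
analysis, in \emph{Open Problems in Topology} (J. van Mill and
G.~M. Reed, eds.), North-Holland, Amsterdam, 1990, 617--629.

\bibitem{Nav} F.~J. Navarro-Berm\'udez, Topologically equivalent
measures in the Cantor space, \emph{Proc. Amer. Math. Soc.} 77 (1979),
229--236.

\bibitem{NavOx} F.~J. Navarro-Berm\'udez and J.~C. Oxtoby, Four
topologically equivalent measures in the Cantor space, \emph{Proc.
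Amer. Math. Soc.} 104 (1988), 859--860.

\bibitem{OxUl} J.~C. Oxtoby and S.~M. Ulam, Measure-preserving
homeomorphisms and metrical transitivity, \emph{Ann. of Math.} 42
(1941), 874--920.

\bibitem{Yin} A.~Q. Yingst, A characterization of homeomorphic
Bernoulli trial measures, \emph{Trans. Amer. Math. Soc.} 360 (2008),
1103--1131.

\end{thebibliography}

\end{document}
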